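\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\a}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title[Commutators and nonconventional averages]{Commutators and
nonconventional ergodic averages for asymptotically abelian von Neumann
systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin, Eisner and Tao showed that the multiple recurrence and norm
convergence theorems of ergodic theory remain valid, for all orders and
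for several commuting shifts, in asymptotically abelian von Neumann
dynamical systems. They reduced the problem to the centre of the algebra
by means of a non-commutative Furstenberg--Zimmer structure theory.

We give a short proof that needs no structure theory and no induction on
the order. Every element is a central element plus a limit of sums of
commutators. The identity $\tau([x,y]b)=\tau(x[y,b])$ and one use of the
van der Corput estimate show that a commutator contributes nothing to
the averages.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The commutative theory}

Furstenberg \cite{Fur} recast Szemer\'edi's theorem as a recurrence
property of measure-preserving systems, and thereby raised the question
of whether the associated multiple averages converge. For powers of one
transformation this was settled in general by Host and Kra \cite{HK}.
For commuting transformations, recurrence is due to Furstenberg and
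Katznelson \cite{FK} and convergence to Tao \cite{Tao}.

\begin{theorem}[The commutative case]\label{classical}
Let $k\ge2$, and let $T_1,\dots,T_{k-1}$ be commuting invertible
measure-preserving transformations of a probability space
$(X,\mathcal X,\mu)$.
\begin{itemize}
\item (Convergence \cite{Tao}) If $f_1,\dots,f_{k-1}\in L^\infty(\mu)$,
then $\frac1N\sum_{n=1}^N\prod_{i=1}^{k-1}f_i\circ T_i^n$ has a limit in
$L^2(\mu)$ as $N\to\infty$.
\item (Recurrence \cite{FK}) If $0\le f\in L^\infty(\mu)$ and
$\int f\,d\mu>0$, then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N
\int_X f\prod_{i=1}^{k-1}f\circ T_i^n\,d\mu>0 .
\]
\end{itemize}
\end{theorem}

\subsection{Von Neumann systems}

We use the terminology of Austin, Eisner and Tao \cite{AET}. Throughout,
$\M$ is a von Neumann algebra with centre $\Z$ and a faithful normal
tracial state $\tau$ (see Remark \ref{normal} on normality). We write
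$L^2(\tau)$ for the completion of $\M$ under
$\langle a,b\rangle:=\tau(a^*b)$, and $\|\cdot\|_2$ for its norm. The
operator norm is $\|\cdot\|$, and $[a,b]:=ab-ba$. We will often use the
standard bounds
\begin{equation}\label{bounds}
|\tau(b)|\le\|b\|_2,\qquad \|abc\|_2\le\|a\|\,\|b\|_2\,\|c\| .
\end{equation}

A \emph{shift} is a $*$-automorphism of $\M$ that preserves $\tau$. When
$\a_0,\dots,\a_{k-1}$ are commuting shifts,
$(\M,\tau,\a_0,\dots,\a_{k-1})$ is called a \emph{von Neumann
$\bbZ^k$-system}. Its nonconventional averages are
\[
A_N(a_1,\dots,a_{k-1}):=\frac1N\sum_{n=1}^N
\a_0^{-n}\big(\a_1^n(a_1)\cdots\a_{k-1}^n(a_{k-1})\big).
\]

\begin{definition}[Asymptotically abelian shifts]
A shift $\a$ is \emph{asymptotically abelian} if
$\frac1N\sum_{n=1}^N\|[\a^n(a),b]\|_2\to0$ as $N\to\infty$, for every
pair $a,b\in\M$.
\end{definition}

\subsection{Results}

Niculescu, Str\"oh and Zsid\'o \cite{NSZ}, Beyers, Duvenhage and Str\"oh
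\cite{BDS}, and Duvenhage \cite{Duv} obtained non-commutative versions
of Theorem \ref{classical} under additional hypotheses, such as weak
mixing or compactness. The main positive result of \cite{AET} is that
asymptotic abelianness alone suffices. Our purpose is to give a new
proof of it.

\begin{theorem}[{\cite[Theorem 1.7]{AET}}]\label{main}
Let $k\ge2$, and let $(\M,\tau,\a_0,\dots,\a_{k-1})$ be a von Neumann
$\bbZ^k$-system in which $\a_i\a_j^{-1}$ is asymptotically abelian
whenever $i\ne j$. Let $a_0,\dots,a_{k-1}\in\M$, let $a\in\M$ be
non-negative with $\tau(a)>0$, and put
$t_n:=\Re\tau\big(\a_0^n(a)\cdots\a_{k-1}^n(a)\big)$. Then the following
hold.
\begin{itemize}
\item (Convergence in norm) $A_N(a_1,\dots,a_{k-1})$ converges in
$L^2(\tau)$.
\item (Weak convergence)
$\frac1N\sum_{n=1}^N\tau\big(\a_0^n(a_0)\cdots\a_{k-1}^n(a_{k-1})\big)$
converges.
\item (Recurrence on average)
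$\liminf_{N\to\infty}\frac1N\sum_{n=1}^Nt_n>0$.
\item (Recurrence on a dense set) For some $c>0$, the set
$\{n\ge1:t_n>c\}$ has positive lower density.
\end{itemize}
In particular, if $\a$ is a single asymptotically abelian shift, then
all four conclusions hold with $\a_i=\a^i$, for every $k\ge2$.
\end{theorem}

Theorem \ref{classical} is the special case $\M=L^\infty(\mu)$ of this
statement, and we quote it, as \cite{AET} does. It is the only result
beyond textbook material that we use. What has to be proved is the
reduction from $\M$ to its centre. Let $E:\M\to\Z$ be the
trace-preserving conditional expectation, which is constructed in Lemma
\ref{central} below.

\begin{theorem}[The centre is characteristic]\label{char}
Under the hypotheses of Theorem \ref{main}, for all
$a_1,\dots,a_{k-1}\in\M$ we have
\[
\lim_{N\to\infty}\big\|A_N(a_1,\dots,a_{k-1})
-A_N(E(a_1),\dots,E(a_{k-1}))\big\|_2=0 .
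\]
\end{theorem}

This reduction is also due to \cite{AET}, where it has two stages. The
first is a structure theorem, saying that an asymptotically abelian
shift is weakly mixing relative to $\Z$. Its proof passes through the
basic construction and its semifinite trace, Popa's form \cite{Popa} of
the Furstenberg--Zimmer dichotomy, direct integrals, and unitary
cocycles on modules of finite rank. The second stage is a van der Corput
induction on $k$, adapted from \cite{NSZ,BDS,Duv}. The relative theory
behind the first stage has since been developed further in \cite{DK,JS}.

We bypass both stages by changing the description of the elements to be
discarded. Rather than showing that elements orthogonal to $\Z$ are
relatively weakly mixing, we approximate them by sums of commutators.
Once an entry of the average is a commutator $[x,y]$, the correlations
in the van der Corput estimate are bounded by the commutators of $y$
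with the remaining factors. These are exactly the quantities that the
hypothesis controls. The structure theorem is not needed, but it follows
from the same idea in a few lines (Corollary \ref{structure}).

\begin{remark}
The ingredients are classical. Lemma \ref{central} is the standard
Hilbert space version of Dixmier's averaging theorem
\cite[Theorem III.5.1]{Dix}; much sharper results on sums of commutators
are in \cite{FH}. The principle that asymptotic commutation forces
decorrelation modulo the centre is familiar from central sequences and
from the cluster properties of asymptotically abelian systems; see
\cite{DKKR} and \cite[Example 4.3.24]{BR}. The contribution of this note
is to apply that principle directly inside the van der Corput estimate.
The results of \cite{AET} on systems that are not asymptotically abelian
(triple averages and counterexamples) are independent of Theorem
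\ref{main}, and we do not treat them.\fin
\end{remark}

\section{Commutators in finite von Neumann algebras}

The two lemmas of this section involve no dynamics. Let $\mathcal C$
denote the closure in $L^2(\tau)$ of the linear span of
$\{[x,y]:x,y\in\M\}$.

\begin{lemma}[Central part of an element]\label{central}
For each $a\in\M$ there is a unique $E(a)\in\Z$ with
$a-E(a)\in\mathcal C$. If $a\ge0$ then $E(a)\ge0$. Moreover,
\begin{equation}\label{orth}
\tau(aw)=\tau(E(a)w)\qquad\text{for all }w\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the closed convex hull in $L^2(\tau)$ of the elements
$uau^*$, with $u\in\M$ unitary. The ball $\{b\in\M:\|b\|\le\|a\|\}$ and
its positive part are ultraweakly compact. Since $\tau$ is normal, they
are weakly compact, and hence closed, in $L^2(\tau)$. Thus $K\subset\M$,
and $K$ consists of non-negative elements if $a\ge0$.

Let $z$ be the unique element of $K$ of least $\|\cdot\|_2$-norm.
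Conjugation by a unitary maps $K$ isometrically onto itself, so it fixes
$z$. The unitaries span $\M$, so $z\in\Z$. Also $a-z$ is a limit of
convex combinations of the elements $a-uau^*=[au^*,u]$, so it lies in
$\mathcal C$. We take $E(a):=z$.

Finally, $\tau([x,y]w)=\tau([xw,y])=0$ for $w\in\Z$. Hence
$\mathcal C\perp\Z$, which gives both uniqueness and \eqref{orth}.
\end{proof}

\begin{lemma}[Traces containing a commutator]\label{key}
Let $x,y,b_1,\dots,b_m\in\M$, where $x,b_1,\dots,b_m$ have operator norm
at most $1$. If $p$ is the product of the $m+1$ factors
$[x,y],b_1,\dots,b_m$ in any order, then
\[
|\tau(p)|\le\sum_{l=1}^m\|[b_l,y]\|_2 .
\]
\end{lemma}

\begin{proof}
After rotating the product under the trace and relabelling, we may
assume that $p=[x,y]b$ with $b=b_1\cdots b_m$. The trace property and
the Leibniz rule give
\[
\tau([x,y]b)=\tau(x[y,b])
=\sum_{l=1}^m\tau\big(x\,b_1\cdots b_{l-1}\,[y,b_l]\,
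b_{l+1}\cdots b_m\big).
\]
Now apply \eqref{bounds} to each term.
\end{proof}

\section{Reduction to the centre}

Replacing every $\a_i$ by $\a_0^{-1}\a_i$ changes neither the quotients
$\a_i\a_j^{-1}$ nor any of the quantities in Theorems \ref{main} and
\ref{char}. We therefore assume in this section that $\a_0=\id$. Then
$\a_1,\dots,\a_{k-1}$ are themselves asymptotically abelian.

We use the following form of the van der Corput estimate (cf.\
\cite{Ber}), whose standard proof is recalled in Appendix \ref{app}.

\begin{lemma}[Van der Corput]\label{vdc}
Let $(v_n)$ be a sequence in the unit ball of a Hilbert space, and set
$\gamma_h:=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N
|\langle v_{n+h},v_n\rangle|$. If $\frac1H\sum_{h=1}^H\gamma_h\to0$,
then $\frac1N\sum_{n=1}^Nv_n\to0$ in norm.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{char}]
Replace the entries by their central parts one at a time. By
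multilinearity and Lemma \ref{central}, it is enough to show that
$A_N(a_1,\dots,a_{k-1})\to0$ whenever $a_1,\dots,a_{k-1}\in\M$ and some
$a_i$ lies in $\mathcal C$. By \eqref{bounds},
\[
\|A_N(a_1,\dots,a_{k-1})\|_2\le\|a_i\|_2\prod_{j\ne i}\|a_j\|
\]
for all $N$. By linearity and approximation in $a_i$, we may therefore
assume that $a_i=[x,y]$. After rescaling, $x,a_1,\dots,a_{k-1}$ have
operator norm at most $1$.

Put $v_n:=\a_1^n(a_1)\cdots\a_{k-1}^n(a_{k-1})$ and
$\beta_j:=\a_j\a_i^{-1}$. Then $\langle v_{n+h},v_n\rangle$ is the trace
of $\a_i^{-n}(v_{n+h}^*v_n)$, and this element is a product, in some
order, of the factors
\[
[x,y],\qquad \a_i^h(a_i^*),\qquad\text{and}\qquad
\beta_j^n(a_j),\quad\beta_j^n(\a_j^h(a_j^*))
\quad(1\le j\le k-1,\ j\ne i).
\]
Lemma \ref{key} gives
\[
|\langle v_{n+h},v_n\rangle|\le\|[\a_i^h(a_i^*),y]\|_2
+\sum_{j\ne i}\Big(\|[\beta_j^n(a_j),y]\|_2
+\|[\beta_j^n(\a_j^h(a_j^*)),y]\|_2\Big).
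\]
Fix $h$ and average over $n$. The contribution of the sum over $j$ tends
to zero, because each $\beta_j$ with $j\ne i$ is asymptotically abelian.
Hence
\[
\gamma_h\le\|[\a_i^h(a_i^*),y]\|_2 .
\]
The averages over $h$ of the right-hand side tend to zero, because
$\a_i$ is asymptotically abelian. Lemma \ref{vdc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every shift preserves $\Z$. By the Gelfand and Riesz representation
theorems we may write $\Z=C(X)$ with $X$ compact, in such a way that
$\tau$ is integration against a probability measure $\mu$ and the $\a_i$
act by commuting $\mu$-preserving homeomorphisms. So Theorem
\ref{classical} applies to averages with central entries.

Convergence in norm now follows from Theorem \ref{char}. Weak
convergence follows in turn, since the scalar average in question equals
$\tau(a_0A_N(a_1,\dots,a_{k-1}))$.

For recurrence, let $z:=E(a)$. By Lemma \ref{central} we have $z\ge0$
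and $\tau(z)=\tau(a)>0$. Theorem \ref{char}, followed by \eqref{orth}
for the central element $A_N(z,\dots,z)$, gives
\[
\tau\big(aA_N(a,\dots,a)\big)=\tau\big(aA_N(z,\dots,z)\big)+o(1)
=\tau\big(zA_N(z,\dots,z)\big)+o(1).
\]
The real part of the left-hand side is $\frac1N\sum_{n=1}^Nt_n$. By
Theorem \ref{classical}, its limit inferior is a positive number, say
$2c$. If $S:=\{n\ge1:t_n>c\}$, then $t_n\le c+\|a\|^k1_S(n)$ for all
$n$. Hence $S$ has lower density at least $c/\|a\|^k$.

For the last assertion, we check that every non-zero power of an
asymptotically abelian shift $\a$ is asymptotically abelian. For
$r\ge1$ and $b,b'\in\M$ we have
\[
\frac1N\sum_{n=1}^N\|[\a^{rn}(b),b']\|_2
\le r\cdot\frac1{rN}\sum_{n=1}^{rN}\|[\a^n(b),b']\|_2\to0,
\]
and negative powers are covered by
$\|[\a^{-rn}(b),b']\|_2=\|[\a^{rn}(b'),b]\|_2$.
\end{proof}

\section{Closing remarks}

The proof of Theorem \ref{main} is complete. We note that commutators
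also give a direct proof of the structure theorem
\cite[Theorem 1.9]{AET}, which is the case $b=a$ of the following
statement.

\begin{corollary}[Weak mixing relative to the centre]\label{structure}
Let $\a$ be an asymptotically abelian shift, and let $a,b\in\M$ with
$E(a)=0$. Then $\frac1N\sum_{n=1}^N\|E(a^*\a^n(b))\|_2^2\to0$.
\end{corollary}

\begin{proof}
The terms are bounded, so we may drop the square. By Lemma
\ref{central}, $E$ is the restriction to $\M$ of an orthogonal
projection, and it annihilates commutators. Since
$[x,y]d-x[y,d]=[xd,y]$ for all $x,y,d\in\M$, we get
\[
\|E([x,y]\a^n(b))\|_2=\|E(x[y,\a^n(b)])\|_2
\le\|x\|\,\|[\a^n(b),y]\|_2 ,
\]
whose averages tend to zero. Now $a\in\mathcal C$, and hence
$a^*\in\mathcal C$. The claim follows by linearity and approximation,
using $\|E(d\a^n(b))\|_2\le\|d\|_2\|b\|$.
\end{proof}

\begin{remark}\label{normal}
Separability was never used. Normality of $\tau$, which is implicit in
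\cite{AET}, was used only to find the central element $z$ in Lemma
\ref{central}. It can be dropped by quoting Dixmier's theorem
\cite[Theorem III.5.1]{Dix}: in any von Neumann algebra, the operator
norm closure of the convex hull of $\{uau^*:u\text{ unitary}\}$ meets
the centre. Any $z$ in this intersection has the required properties,
and the rest of the argument is unchanged.\fin
\end{remark}

\appendix

\section{The van der Corput estimate}\label{app}

We prove Lemma \ref{vdc}. Fix $H$ and let
$w_n:=\frac1H\sum_{h=1}^Hv_{n+h}$. The averages of $v_n$ and of $w_n$
over $1\le n\le N$ differ in norm by at most $2H/N$. By the
Cauchy--Schwarz inequality,
\[
\Big\|\frac1N\sum_{n=1}^Nw_n\Big\|^2\le\frac1N\sum_{n=1}^N\|w_n\|^2
\le\frac1{H^2}\sum_{h,h'=1}^H\frac1N\sum_{n=1}^N
|\langle v_{n+h},v_{n+h'}\rangle| .
\]
The innermost average has limit superior $\gamma_{|h-h'|}$, and
$\gamma_0\le1$. Therefore
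\[
\limsup_{N\to\infty}\Big\|\frac1N\sum_{n=1}^Nv_n\Big\|^2
\le\frac1H+\frac2H\sum_{h=1}^H\gamma_h ,
\]
and the lemma follows on letting $H\to\infty$.\qed

\end{document}
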